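\documentclass{article}
\usepackage{amsthm,amssymb}
\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}

\begin{document}

\centerline{\bf The extended Beltrami theorem from three points}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} A connection which has rectilinear geodesics and preserves a volume is the central connection of a hypersurface in a vector space. Albouy's extension of Beltrami's theorem describes this hypersurface when a nonzero scalar product, possibly degenerate, is also preserved. It is a centered quadric, a hyperplane, a curve, or a cylinder over one of these. We prove this theorem for all dimensions, ranks and signatures, with no curvature and no Young tableau. We observe that a linear form has a constant length along the hyperplane where it vanishes, and we interpolate at three points.

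\bigskip
\centerline{\bf 1. Introduction}
\bigskip

Let a point move in an affine hyperplane $A$ of a vector space $V$, according to an equation $\ddot x=f(x)$. Project it from the origin of $V$ on another hypersurface $\cH$, called a {\it screen}. After a suitable change of time, the projected point $q$ obeys an equation
$$q''=F(q)+\mu q,\eqno(1.1)$$
where $F$ is tangent to $\cH$ and where the multiplier $\mu$ keeps $q$ on $\cH$. This construction goes back to Appell \cite{App}. If the new system has an energy, the old one inherits a quadratic first integral, of the kind studied by Lundmark \cite{Lun}. One is thus led to ask which screens can carry a kinetic energy, that is, a scalar product which is invariant by the parallel transport attached to $(1.1)$.

The answer is the main theorem of Albouy's paper \cite{Alb}, stated there in two parts, Theorems 9.2 and 9.3. The first part is Beltrami's theorem \cite{Bel}, in a form which exhibits the quadric. The second part allows the scalar product to degenerate. Albouy encodes the scalar product by a tensor with Young tableau symmetry. He then analyses the linear maps preserving decomposable bivectors, with the help of the fundamental theorem of projective geometry. We know of no other proof of the second part in the literature.

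The first part has many proofs. The usual one computes the curvature of a projectively flat connection and compares it with the metric. It then differentiates again, through Schur's lemma if the dimension is at least 3 and through Liouville's tensor in dimension 2 (see \cite{Ma2}, \S 4.2, and \cite{Eas}). On a screen these two steps are the equations of Gauss and Codazzi (see \cite{NoS}), after which an integration gives the quadric. Other proofs of Beltrami's theorem are due to Busemann \cite{Bus}, Di Scala \cite{DiS} and Matveev \cite{Ma1}.

We will work with momenta instead of velocities. A momentum at $q\in\cH$ is a linear form $\xi$ on $V$ which vanishes at $q$. The kinetic energy is a function of $(q,\xi)$, and our starting remark is that, locally, {\it it does not depend on $q$}. It is thus a function on a part of $V^*$, which is quadratic on many hyperplanes. Three of these hyperplanes suffice to show that it is a quadratic form $C$. The quadric is the dual of $C$. The second fundamental form of the screen never appears, no differential system is prolonged, and dimension 2 needs no separate treatment. The same proposition, applied to two-dimensional sections of the screen, settles the degenerate case.

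The form $C$ is a known object. In affine coordinates it is the general solution of the linear equation for the inverse metric due to R.\ Liouville, Sinjukov and Mike\v s, which Eastwood and Matveev \cite{EaM} solve by prolongation. It also underlies Lundmark's cofactor tensors. For surfaces it appears in \cite{Alb}, \S 7.8, together with our relation $(3.2)$. That a function is quadratic when enough of its restrictions are so is an idea familiar from Jordan and von Neumann \cite{JvN}. What we propose is the construction of $C$ from three points, and its use in the degenerate case.\footnote{Busemann's proof requires very little regularity. We know it only through the account in \cite{Pap}, and do not exclude some overlap with it for Riemannian surfaces.}

{\bf Section 2} recalls, with proofs, what we need about screens. {\bf Section 3} contains the main argument. {\bf Section 4} states and proves the theorem, and {\bf Section 5} returns to System $(1.1)$. No result of \cite{Alb} is used. In particular we neither need nor reprove its statements on Young tableaux.

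\bigskip
\centerline{\bf 2. Screens and their momenta}
\bigskip

The real vector space $V$ has dimension $n+1\geq 2$. All the data are smooth and all the connections are symmetric. A {\it scalar product} is a field of symmetric bilinear forms, degenerate or not. {\it Parallel} means invariant by parallel transport. We write $[p,q,\dots]$ for the span of $p,q,\dots$, and we use one letter for a quadratic form, its polar form and the associated linear map.

{\bf 2.1. Definitions.} A {\it screen} is a connected hypersurface $\cH\subset V\setminus\{0\}$ such that $V=T_q\cH\oplus[q]$ at each $q\in\cH$. Its {\it central connection} is the ordinary derivative in $V$ followed by the projection on $T_q\cH$ along $[q]$. Thus, for a tangent vector $w(s)$ along a path $q(s)$,
$$w\hbox{ is parallel}\quad\Longleftrightarrow\quad w'\in[q].\eqno(2.1)$$
A {\it cap} is an open part of $\cH$ of the form $\{x\in\Omega:\ h(x)=1\}$, where $\Omega\subset V\setminus\{0\}$ is an open convex cone and $h>0$ is positively homogeneous of degree 1 on $\Omega$. The caps cover $\cH$. Two points $p$, $q$ of a cap are joined by an arc of the cap lying in $[p,q]$, namely the central projection of the segment. A nonempty open part of $\cH$ generates an open cone. So it spans $V$, and no nonzero homogeneous polynomial vanishes identically on it.

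The first lemma is Albouy's, and begins with a classical remark by Weyl \cite{Wey}. It only serves to carry the hypotheses from an affine space to a screen.

{\bf 2.2. Lemma.} Let $\cU$ be a connected open subset of an affine hyperplane $A\subset V\setminus\{0\}$. Let $D$ be a connection on $\cU$ with rectilinear geodesics and with a parallel volume form. There is a function $\alpha>0$, unique up to a constant factor, such that $x\mapsto q=\alpha(x)x$ sends $D$ to the central connection of the image of $\cU$. This image is called the {\it uniformizing screen}.

{\sl Proof.} Write $D_XY=\partial_XY+\Gamma(X,Y)$. As $\Gamma(X,X)$ is collinear with $X$, its $i$-th coordinate is a quadratic form divisible by the $i$-th coordinate of $X$, with a quotient independent of $i$. So $\Gamma(X,Y)=\omega(X)Y+\omega(Y)X$ for some 1-form $\omega$. The trace of $\Gamma(X,\cdot)$ is $(n+1)\omega(X)$. If $\rho\,dx_1\wedge\cdots\wedge dx_n$ is the parallel volume form, then $(n+1)\omega=d\log|\rho|$.

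Now take any $\alpha>0$ and set $\beta=d\log\alpha$. We have $dq(Y)=\alpha(Y+\beta(Y)x)$, and consequently
$$\partial_X\bigl(dq(Y)\bigr)\equiv dq\bigl(\partial_XY+\beta(X)Y+\beta(Y)X\bigr)\quad\hbox{modulo }[q].$$
Thus $D$ is sent to the central connection if and only if $\beta=\omega$, that is, if and only if $\alpha$ is a constant multiple of $|\rho|^{1/(n+1)}$.\qed

For $q\in\cH$, let $q^\circ\subset V^*$ be the hyperplane of the linear forms which vanish at $q$. Restriction to $T_q\cH$ identifies $q^\circ$ with $T_q^*\cH$. Let $\phi_q\in V^*$ be the form which vanishes on $T_q\cH$ and takes the value 1 at $q$. Then $V^*=q^\circ\oplus[\phi_q]$.

{\bf 2.3. Lemma.} A covector $\xi(s)\in q(s)^\circ$ is parallel if and only if
$$\xi'=-\la\xi,q'\ra\,\phi_q.\eqno(2.2)$$
In particular, a constant form $\xi$ is parallel along any path contained in $\ker\xi$.

{\sl Proof.} If $w$ is a parallel vector, $(2.1)$ gives $\la\xi,w\ra'=\la\xi',w\ra$. So $\xi$ is parallel if and only if $\xi'$ is a multiple of $\phi_q$. The coefficient is $\la\xi',q\ra=-\la\xi,q'\ra$.\qed

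\bigskip
\centerline{\bf 3. Interpolation at three points}
\bigskip

In this section $\cH$ is a screen of dimension $n\geq2$, and $\sigma$ is a parallel field of quadratic forms $\sigma_q$ on the cotangent spaces $q^\circ$. These forms may be degenerate.

{\bf 3.1. Proposition.} There is a quadratic form $C$ on $V^*$ whose restriction to $q^\circ$ is $\sigma_q$ for every $q\in\cH$.

{\sl Proof.} A quadratic form which vanishes on three distinct hyperplanes is zero, being divisible by three pairwise independent linear forms. So $C$ is determined by $\sigma$ on any nonempty open part of $\cH$. As $\cH$ is connected, it is enough to construct $C$ on a cap.

Let $p$ and $q$ be points of this cap. A form $\xi$ which vanishes at $p$ and at $q$ vanishes on the arc joining them, and is parallel along it by Lemma 2.3. Hence
$$\sigma_p=\sigma_q\quad\hbox{on}\quad p^\circ\cap q^\circ.\eqno(3.1)$$
Choose three linearly independent points $p_0,p_1,p_2$ of the cap, complete them into a basis of $V$, and take the $\xi_i=\la\xi,p_i\ra$ as coordinates on $V^*$. For $i=0,1,2$, the form $\sigma_{p_i}$ is a polynomial in the coordinates other than $\xi_i$. A monomial of degree two omits at least one of $\xi_0,\xi_1,\xi_2$. If it omits $\xi_i$, give it the coefficient which it has in $\sigma_{p_i}$. By $(3.1)$ this rule is consistent. It defines a form $C$ which agrees with $\sigma_{p_i}$ on $p_i^\circ$, for $i=0,1,2$.

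Let $q$ be a point of the cap outside the three planes $[p_0,p_1]$, $[p_1,p_2]$, $[p_0,p_2]$. The $q^\circ\cap p_i^\circ$ are three distinct hyperplanes of $q^\circ$, and on each of them $C=\sigma_{p_i}=\sigma_q$. So $C=\sigma_q$ on $q^\circ$. Such points $q$ are dense in the cap, and we conclude by continuity.\qed

{\bf 3.2. Proposition.} Consider $\sigma_q$ as a linear map $q^\circ\to T_q\cH\subset V$. Either

(a) the image of $\sigma_q$ is a subspace of $V$ which does not depend on $q$, or

(b) there are a nondegenerate quadratic form $B$ on $V$ and a constant $\lambda\neq0$ such that, for every $q\in\cH$, we have $B(q,q)=\lambda$ and $\sigma_q$ is the inverse of the restriction of $B$ to $T_q\cH$.

{\sl Proof.} Transport a nonzero $\xi\in q^\circ$ in a direction $q'$ such that $\la\xi,q'\ra\neq0$. The number $C(\xi,\xi)=\sigma_q(\xi,\xi)$ remains constant, so $(2.2)$ gives $C(\phi_q,\xi)=0$. For the linear map $C:V^*\to V$, this means that
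$$C\phi_q\in[q],\qquad C\xi=\sigma_q\xi\quad\hbox{for any }\xi\in q^\circ.\eqno(3.2)$$
If $C\phi_q=0$ for every $q$, each $\sigma_q$ has the same image as $C$. This is (a).

Otherwise the image of $C$ contains a nonempty open part of $\cH$, so $C$ is invertible. Set $B=C^{-1}$. By $(3.2)$, $B$ sends $T_q\cH$ onto $q^\circ$ and is there the inverse of $\sigma_q$. In particular $B(X,q)=0$ for any $X\in T_q\cH$. So $B(q,q)$ is constant on $\cH$. It is not zero, since $Bq\neq0$. This is (b).\qed

\bigskip
\centerline{\bf 4. Beltrami's theorem and its degenerate extension}
\bigskip

Here are Theorems 9.2 and 9.3 of \cite{Alb}. In both statements $\cU$ is a connected open subset of an $n$-dimensional affine hyperplane $A\subset V\setminus\{0\}$, and $D$ is a connection on $\cU$ with rectilinear geodesics. We carry the scalar product to the uniformizing screen $\cH$ without changing its name.

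{\bf 4.1. Theorem.} If $D$ has a nondegenerate parallel scalar product $g$, then $(\cH,g)$ is part of one of the following models.

(i) The quadric $G(q)=1$, where $G$ is a nondegenerate quadratic form on $V$. The scalar product is the restriction of $\lambda G$ to the tangent spaces, for some constant $\lambda\neq0$.

(ii) The hyperplane $\la\phi,q\ra=1$, where $\phi\in V^*$. The scalar product is a fixed nondegenerate quadratic form on $\ker\phi$.

(iii) Only if $n=1$, any curve transverse to the rays.

{\bf 4.2. Theorem.} Suppose that $D$ has a parallel volume form and a parallel scalar product $g$ of rank $k\geq1$. There is a subspace $N\subset V$ of dimension $n-k$ which, at every point of $\cH$, is tangent to $\cH$ and is the kernel of $g$. The screen is part of a cylinder whose generating subspaces have direction $N$. The projection $\pi:V\to V/N$ sends this cylinder and its scalar product to a $k$-dimensional model of Theorem 4.1.

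{\bf 4.3. The proofs.} In Theorem 4.1 the volume form of $g$ is parallel, so Lemma 2.2 applies to both statements. From now on $\cH$ may be any screen, endowed with a scalar product $g$ which is parallel for the central connection.

{\sl Proof of Theorem 4.1.} If $n=1$ there is nothing to prove. If $n\geq2$, apply Proposition 3.2 to $\sigma=g^{-1}$, whose image at $q$ is $T_q\cH$. Case (b) is (i), with $G=B/\lambda$. In case (a) the tangent hyperplane is constant, so $\cH$ lies in a hyperplane $\la\phi,q\ra=1$. The constant vectors of $\ker\phi$ are parallel by $(2.1)$, so $g$ is constant. This is (ii).\qed

{\sl Proof of Theorem 4.2.} Let $N_q\subset T_q\cH$ be the kernel of $g_q$. We first show that it does not depend on $q$. Take a cap $\cK$, a point $p\in\cK$ and a nonzero $z\in N_p$. For $q\in\cK$, call $\bar q$ the projection of $q$ on $T_p\cH$ along $[p]$. As $g_p\neq0$, the points $q$ such that $g_p(\bar q,\bar q)\neq0$ are dense in $\cK$. Fix such a point.

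The space $E=[p,q,z]$ has dimension 3, and $\cS=\cK\cap E$ is a two-dimensional screen in $E$. By $(2.1)$, a vector which is parallel for $\cS$ is parallel for $\cH$. So the restriction of $g$ to $\cS$ is parallel. At $p$ it has rank one and kernel $[z]$. Thus its kernel at any $r\in\cS$ is a line $\ell_r$.

Choose a determinant on $E$. The area form $a_r=\det(r,\cdot,\cdot)$ is parallel on $\cS$. Indeed, if $w_1$ and $w_2$ are parallel, then $\det(r,w_1,w_2)'=\det(r',w_1,w_2)=0$, the last three vectors being in the same plane. Consequently
$$\sigma_r(\xi,\xi)=g_r(w,w),\qquad\hbox{where}\quad\xi=a_r(w,\cdot),\quad w\in T_r\cS,$$
defines a parallel field of quadratic forms on the cotangent planes of $\cS$. The kernel of $\sigma_r$ is the annihilator of $\ell_r$, so its image is $\ell_r$. Apply Proposition 3.2 to $\cS$. As $\sigma$ is degenerate we are in case (a), and $\ell_q=\ell_p=[z]$. In particular $z\in T_q\cH$.

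By density, $z$ is tangent to $\cK$ at every point. The constant field $z$ is then parallel, and therefore remains in the kernel of $g$. As the rank of $g$ is constant, $N_q=N_p$ for every $q\in\cK$. As $\cH$ is connected, $N_q$ is a fixed subspace $N$.

It remains to pass to the quotient. Let $h=1$ be the equation of a cap, in the convex cone $\Omega$. The differential $dh$ vanishes on $N$. So $h=h_0\circ\pi$ for some function $h_0$ on the convex cone $\pi(\Omega)$, and the cap is an open part of the cylinder over the screen $h_0=1$ of $V/N$. Along a generating subspace the tangent hyperplane is constant, so the constant tangent vectors are parallel. Hence $g$ is the pull-back of a nondegenerate scalar product $g_0$ on the screen $h_0=1$. By $(2.1)$, $\pi$ sends parallel vectors to parallel vectors. So $g_0$ is parallel, and Theorem 4.1 applies to it.

If $k\geq2$, we have $h_0^2=G$ or $h_0=\phi$. These polynomials, and then the scalar product of the model, are determined by any nonempty open part of the cap. So overlapping caps give the same model, and a single model serves for the whole of $\cH$. If $k=1$, the base of the cylinder consists of the curves $h_0=1$.\qed

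{\bf 4.4. Remark.} In rank one the base is a single arc if $\cU$ is convex. For a general $\cU$, the word ``curve'' is to be understood locally, and this is in the nature of the statement. On a horseshoe-shaped domain, take for $\alpha$ a function which locally depends only on $x_1$, but which continues differently in the two arms. Then $\alpha^4dx_1^2$ is parallel and the base branches.

{\bf 4.5. Two consequences.} If $k\geq2$, the screen lies in the centered quadric $G\circ\pi=1$, where $G=\phi^2$ in case (ii). This is Proposition 9.1 of \cite{Alb}.

The models (i) and (ii) have constant curvature (see \cite{ONe}, Chapter 4), which gives Beltrami's theorem in its usual form. If $n=2$ and $k=1$, the generating lines project centrally on lines of $A$ which pass through the point $N\cap A$, or which are parallel if there is no such point. These two facts complete Theorem 7.6 of \cite{Alb}.

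\bigskip
\centerline{\bf 5. Back to the equations of motion}
\bigskip

System $(1.1)$ reads $D_{q'}q'=F$, where $D$ is the central connection. Following \cite{Alb}, we call {\it pre-Lagrangian} a function $L$ on $T\cH$ whose Lagrange equations hold along every solution. For completeness we deduce Theorem 10.8 of that paper, by the standard computation.

{\bf 5.1. Corollary.} Let $g$ be a scalar product and $U$ a function on $\cH$, and set $2T=g(q',q')$. The function $L=T+U$ is a pre-Lagrangian of $(1.1)$ if and only if $Dg=0$ and $g(F,\cdot)=dU$. In this case $T$ is a pre-Lagrangian of the free motion, and the flow of $(1.1)$ preserves $T-U$ and the closed 2-form $d\vartheta$, where $\vartheta=g(q',dq)$. If moreover $g\neq0$, then $(\cH,g)$ is as described in Theorem 4.2.

{\sl Proof.} Use coordinates in which the Christoffel symbols vanish at the point considered. The Lagrange equations state that, for any tangent vectors $v$ and $Y$,
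$$(D_vg)(v,Y)-{1\over2}(D_Yg)(v,v)+g(F,Y)-dU(Y)=0.$$
The terms of degree zero in $v$ give $g(F,\cdot)=dU$. The others give $2(D_vg)(v,Y)=(D_Yg)(v,v)$. Taking $Y=v$ we find $(D_vg)(v,v)=0$, which polarizes to $2(D_vg)(v,Y)=-(D_Yg)(v,v)$. So $Dg=0$. The converse is clear, and the free motion is the case $F=0$, $U=0$.

We have $(T-U)'=g(F,q')-dU(q')=0$. The Lagrange equations also say that the Lie derivative of $\vartheta$ along the flow is $dL$, so $d\vartheta$ is preserved. The last assertion was proved in \S 4.3.\qed

\end{document}
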